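\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1.} {\sl #2}\par\noindent}
\numberwithin{equation}{section}

\begin{document}

\title[Radial and quasi-radial nodal solutions]{Radial and quasi-radial nodal solutions\\ of the Lane-Emden problem in the disc:\\ the sharp symmetry thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem
\[
-\Delta u=|u|^{p-1}u\ \text{ in }B,\qquad u=0\ \text{ on }\partial B,
\]
in the unit disc, among functions invariant under the dihedral group of order $2k$. We prove that for $p$ large the least energy sign-changing solutions in this class are radial if and only if $k\ge6$, and that their nodal line stays away from $\partial B$ if and only if $k\ge3$. The first statement proves a conjecture of Gladiali and Ianni. The second is, for $k=3$, the opposite of what they expected. We also find the limit energy, the heights and the concentration points of these solutions.

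On the whole range $p>1$ we show that the radial solution with two nodal regions can degenerate only in the angular modes $3,4,5$, so that no other symmetry bifurcates from it. For $k=3,4$ the bifurcating continuum extends to $p=+\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $B\subset\R^2$ be the unit disc and $p>1$. This paper concerns the sign-changing solutions of the Lane-Emden problem
\begin{equation}\label{P}
\begin{cases}-\Delta u=f(u):=|u|^{p-1}u&\text{in }B,\\ u=0&\text{on }\partial B.\end{cases}
\end{equation}
Up to the sign, \eqref{P} has exactly one radial solution with a given number of nodal regions. We write $u_p$ for the one with two nodal regions and $u_p(0)>0$.

Let $H^1_{0,k}(B)$ be the space of the functions in $H^1_0(B)$ that are even and $2\pi/k$-periodic in the polar angle $\theta$. We write $u_p^k$ for \emph{any} sign-changing solution of least energy in $H^1_{0,k}(B)$. For $k=1$ it is non-radial and its nodal line touches $\partial B$ \cite{AP}. For large $p$ this case is completely described in \cite{CLZ}, so we assume $k\ge2$.

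\begin{definition}[\cite{GI}]
A solution of \eqref{P} is \emph{quasi-radial} if its nodal set consists of finitely many disjoint simple closed curves in $B$ that bound nested domains.
\end{definition}

The stability of $u_p$ in the angular modes is governed by the number $\nu(p)>0$ defined by
\[
-\nu(p)^2=\inf\Big\{\int_B|\nabla\psi|^2-p|u_p|^{p-1}\psi^2\ :\ \psi\in H^1_0(B),\ \int_B\frac{\psi^2}{|x|^2}=1\Big\}.
\]
It lies in $(2,3)$ for $p$ close to $1$. As $p\to\infty$ it tends to
\[
\kappa:=2\rho_*+1\simeq5.187,
\]
where $\rho_*\in(2,\frac52)$ is the root of $2\rho\log\rho=\rho+1$; see \cite{DIP,GI,AG}.

From these two facts Gladiali and Ianni \cite{GI} deduced that, for $k=3,4,5$, non-radial solutions bifurcate from $u_p$ inside Dancer's cone \cite{D92}
\[
\mathcal K_k:=\{v\in H^1_{0,k}(B)\cap C^{1,\alpha}(\overline B):\ v_\theta\le0\text{ in }S_k\},
\]
where $S_k:=\{0<r<1,\ 0<\theta<\pi/k\}$. They also proved that $u^k_p$ is non-radial for $k\le5$ and $p$ large, and radial for $k\ge3$ and $p$ close to $1$. For $k\ge4$ and $p$ large, $u_p^k$ is quasi-radial by \cite{DIP13}. The following statements are put forward in \cite{GI} as conjectures or expectations:
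\begin{itemize}
\item[(a)] the bifurcating branches exist for all larger $p$;
\item[(b)] $u_p^k$ is radial for $k\ge6$ and $p$ large;
\item[(c)] $u_p^2$ is never radial, and never quasi-radial;
\item[(d)] $u_p^3$ is not quasi-radial for $p$ large.
\end{itemize}

The results of \cite{GI} have since been extended to the H\'enon problem in \cite{A,AG} and by Gladiali and Stegel (see the account in \cite{GY}). For \eqref{P} these extensions give the same values of $k$. Battaglia, Ianni and Pistoia \cite{BIP} constructed, for $k=4,5$ and $p$ large, solutions with one positive peak and $k$ negative peaks that collapse onto it; see also \cite{GY}. They leave open the case $k=3$ and the absence of such clusters for $k\ge6$. To our knowledge none of (a)--(d) has been decided.

Our first result holds for all exponents. It shows that the list $k=3,4,5$ in the bifurcation theorem of \cite{GI} is complete.

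\begin{theorem}\label{t:modes}
For every $p>1$ we have $2<\nu(p)<6$. The Morse index of $u_p$ is $2\lceil\nu(p)\rceil\in\{6,8,10,12\}$, and $u_p$ is degenerate if and only if $\nu(p)=k$ for some $k\in\{3,4,5\}$. In that case the kernel is spanned by two functions of the form $\phi(r)\cos k\theta$, $\phi(r)\sin k\theta$. In particular no bifurcation from $u_p$ occurs in any other mode.
\end{theorem}

In \cite{GI} a branch may blow up at a finite exponent or go back to $p=1$. The next result concerns (a). Let $p^k$ be the largest solution of $\nu(p)=k$.

\begin{theorem}\label{t:branch}
Let $k\in\{3,4,5\}$.
\begin{itemize}
\item[$i)$] For every $P>1$, the quantity $\|u\|_\infty^{p-1}$ is bounded over all non-radial solutions $u\in\mathcal K_k$ of \eqref{P} with $1<p\le P$.
\item[$ii)$] Let $k=3,4$ and let $p_0$ be close to $1$. Then $(p_0,u_{p_0})$ belongs to a closed connected set $\mathcal C_k\subset[p_0,\infty)\times\mathcal K_k$ of sign-changing solutions which projects onto $[p_0,\infty)$. All its points with $p>p^k$ are non-radial.
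\item[$iii)$] The same holds for $k=5$, unless the continuum joins $u_p$ to a radial solution with three nodal regions.
\end{itemize}
\end{theorem}

Our main result proves (b), disproves (d), and proves (c) except for the shape of the nodal line at intermediate exponents.

\begin{theorem}\label{t:main}
There exist $p^\star>1$ and $k_0\in\mathbb N$ such that:
\begin{itemize}
\item[$i)$] $u_p^2$ is non-radial for every $p>1$, and its nodal line touches $\partial B$ for $p\ge p^\star$;
\item[$ii)$] for $k=3,4,5$ and $p\ge p^\star$, $u_p^k$ is non-radial and quasi-radial, with two nodal regions;
\item[$iii)$] for every $k\ge6$ and $p\ge p^\star$, $u_p^k=\pm u_p$;
\item[$iv)$] for every $k\ge k_0$ and every $p>1$, $u_p^k=\pm u_p$.
\end{itemize}
\end{theorem}

It rests on a description of $u_p^k$ as $p\to\infty$. Set
\begin{equation}\label{const}
N_k=\min\{k,\kappa\},\quad \rho_k=\max\Big\{1,\frac{N_k-1}2\Big\},\quad b_k=\sqrt e\,\rho_k^{-\rho_k^2/(1+\rho_k)^2},\quad a_k=\rho_kb_k .
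\end{equation}

\begin{theorem}\label{t:asy}
Let $u=u_p^k$ and $p\to\infty$. Up to the sign,
\[
\max u\to a_k,\qquad \min u\to-b_k,\qquad p\int_B|\nabla u|^2\to8\pi(a_k^2+N_kb_k^2).
\]
For $k\le5$ the solution has one positive and $k$ negative bubbles and, up to a subsequence,
\begin{equation}\label{meas}
pf(u)\,dx\rightharpoonup8\pi\Big(a_k\delta_0-b_k\sum_{j=1}^k\delta_{\xi_j}\Big).
\end{equation}
Here all the $\xi_j$ are $0$ if $k=3,4,5$, while $\xi_2=-\xi_1$ and $|\xi_1|=5^{-1/4}$ if $k=2$.
\end{theorem}

For $k=4,5$ these constants are those of the solutions constructed in \cite{BIP}, and for $k\ge6$ they are those of $u_p$, found in \cite{GGP}. What is new is that the \emph{minimizers} have this behavior. For $k=3$ we obtain, in the disc, the cluster that is not reached in \cite{BIP}.

Some questions remain open. We believe that $k_0=6$, but we do not prove it: finitely many $k\ge6$ are undecided on a bounded interval of exponents. We do not prove that $\nu$ is monotone, nor that $\mathcal C_k$ contains $u_p^k$. We also do not exclude that $\mathcal C_k$ meets the curve of solutions with $2k$ congruent nodal sectors.

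\medskip

We now describe the proofs. Theorem \ref{t:modes} is obtained in Section \ref{s:morse} from polar coordinates of Pr\"ufer type for the radial equation. In these coordinates the radial variable is monotone in $p$ at the zeros and at the extrema of the solution. All the numerical inequalities can be checked by hand.

Theorem \ref{t:branch} is proved in Section \ref{s:bif}. A non-radial solution in $\mathcal K_k$ is stable in $S_k$, and this replaces the bound on the Morse index in a blow-up argument of Gidas--Spruck type.

In Section \ref{s:large} we look at $u_p^k$ in the variable $s=-\frac1p\log|x|$. The Dirichlet integral splits into the energy of the circular mean and the capacities of the peaks. This leads to a minimization problem in two real variables, which we solve explicitly. The test functions are logarithmic as in \cite{RW}, and the rescaling is that of \cite{AdG}. In Section \ref{s:proof} we conclude. For $k\ge6$ the limit energy leaves no room for a non-radial Liouville profile. For $k\le5$ the Pohozaev identity locates the peaks.

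\tableofcontents

\section{Preliminary results}

We write $u^\pm=\max\{\pm u,0\}$ and extend functions by zero outside $B$. The $n$-th positive zero of the Bessel function $J_m$ is $j_{m,n}$.

\begin{proposition}[{\cite[Sections 4--6, 8, 10]{GI}}]\label{p:GI}
\
\begin{itemize}
\item[$i)$] The Dirichlet problem $-\Delta\psi-p|u_p|^{p-1}\psi=\beta|x|^{-2}\psi$ has exactly two negative radial eigenvalues $\beta_1=-\nu(p)^2<\beta_2$, with eigenfunctions $\phi_1,\phi_2$. Consider the nonzero functions $\phi_i\cos j\theta$, $\phi_i\sin j\theta$, $j\ge0$. Those with $\beta_i+j^2<0$ count the Morse index of $u_p$, in $H^1_0(B)$ and in $H^1_{0,k}(B)$. Those with $\beta_i+j^2=0$ span the kernel of the linearized operator.
\item[$ii)$] For $p$ close to $1$, $u_p$ is non-degenerate and $2<\nu(p)<3$. As $p\to\infty$, $\nu(p)\to\kappa$. Moreover, if $u_p$ is minimal at $|x|=r_p$, then $p\,r_p^2|u_p(r_p)|^{p-1}\to\ell^2$ with $\ell\simeq7.1979$ (see \cite{GGP}).
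\item[$iii)$] The Morse index of $u_p^k$ in $H^1_{0,k}(B)$ is $2$.
\end{itemize}
\end{proposition}

In addition $\beta_2>-1$, by Sturm's theorem. Indeed $\partial_ru_p$ solves the radial equation with $\beta=-1$, vanishes at $r=0$, has exactly one zero in $(0,1)$, and does not vanish at $r=1$.

\begin{proposition}[\cite{CL,CW,PT}]\label{p:Liou}
Let $-\Delta z=e^z$ and $\int e^z<\infty$. In $\R^2$ one has $\int e^z=8\pi$. On the cylinder $\R\times S^1$ one has
\[
e^z=\frac{8\mu^2|F|^2}{(1+|F-\xi|^2)^2},\qquad F=\lambda e^{\mu(t+i\theta)},\qquad\int e^z=8\pi\mu,
\]
for some $\lambda,\mu>0$ and $\xi\in\mathbb C$, with $\xi=0$ unless $\mu$ is an integer.
\end{proposition}

Every solution of \eqref{P} satisfies
\begin{equation}\label{poho}
\int_B|\nabla u|^2=\int_B|u|^{p+1}=\frac{p+1}4\int_{\partial B}u_r^2 .
\end{equation}
If $u\in H^1_{0,k}(B)$, then $u_\theta\in H^1_0(S_k)$ and $-\Delta u_\theta=p|u|^{p-1}u_\theta$. Finally, $u_p^k$ minimizes the energy on the nodal Nehari set of $H^1_{0,k}(B)$ (see \cite{CCN,BW}), that is,
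\begin{equation}\label{nehari}
\|\nabla u_p^k\|_2^2=\min_{v\in H^1_{0,k}(B),\ v^\pm\ne0}\ \sum_\pm\Big(\frac{\|\nabla v^\pm\|_2^2}{\|v^\pm\|_{p+1}^2}\Big)^{\frac{p+1}{p-1}} .
\end{equation}
Consequently neither $\{u_p^k>0\}$ nor $\{u_p^k<0\}$ splits into two nonempty invariant open sets. If $u_p^k$ is radial, it equals $\pm u_p$.

\section{Morse index and degeneracy of $u_p$}\label{s:morse}

Let $U$ be the radial solution of $-\Delta U=f(U)$ in $\R^2$ with $U(0)=1$, of which $u_p$ is a rescaling. In this section a prime denotes the derivative in $t=\log r$. Let $t_1<t_2$ be the first two zeros of $U$ and $t_*$ the minimum point between them. Put $V=pr^2|U|^{p-1}$. Then $-\nu(p)^2$ is the lowest Dirichlet eigenvalue of $-d^2/dt^2-V$ on $(-\infty,t_2)$.

\subsection{Polar coordinates}
Let $\delta=\frac2{p+1}\in(0,1)$, and define $A,\omega>0$ by
\[
A^{p+1}=|U|^{p+1}+\tfrac{p+1}2U_r^2,\qquad\omega=\delta^{-1/2}rA^{(p-1)/2}.
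\]
There is a continuous angle $\vartheta$, with $\vartheta(-\infty)=0$, such that
\[
U=Ac,\quad U'=-\delta\omega AS,\qquad\text{where }S=\sin\vartheta,\ C=\cos\vartheta,\ c=\operatorname{sgn}(C)|C|^\delta .
\]
Put $D=\omega-Sc$, $H=\omega^2A^2$ and $Z=\omega^2-2\omega Sc=D^2-S^2c^2$. Differentiating, we find
\begin{gather}
A'=-\delta S^2A,\quad \omega'=(C^2+\delta S^2)\omega,\quad \vartheta'=|C|^{1-\delta}D,\quad H'=2C^2H,\label{sys}\\
(Sc)'=(C^2-\delta S^2)D,\quad Z'=4\delta S^2\omega D,\quad V=(2-\delta)\omega^2|C|^{2-2\delta}.\label{sys2}
\end{gather}
As $t\to-\infty$ we have $A\to1$, $2S/\omega\to1$ and $Z\to0$. Hence $Z$ increases, $D\ge\sqrt Z>0$, and $\vartheta$ increases. It takes the values $\frac\pi2,\pi,\frac{3\pi}2$ at $t_1,t_*,t_2$. Let $\omega_1=\omega(t_1)$ and $\omega_*=\omega(t_*)$. Since $Z=\omega^2$ at these two points,
\begin{equation}\label{D}
D\ge\omega_1\ \text{ on }[t_1,t_*],\qquad D\ge\omega_*\ \text{ on }[t_*,t_2].
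\end{equation}

\begin{lemma}\label{l:omega}
For every $p>1$ we have $\omega_1>2.404$ and $3.83<\omega_*<5.1$. Moreover $\omega\ge2S$ on $(-\infty,t_1]$.
\end{lemma}

\begin{proof}
Regard $\omega$ as a function of $(\vartheta,\delta)$. It solves
\[
\partial_\vartheta\log\omega=(C^2+\delta S^2)|C|^{\delta-1}/D.
\]
For $\vartheta>0$ the right-hand side and its derivatives in $\omega$ and $\delta$ are locally integrable in $\vartheta$. So $\lambda=\partial_\delta\log\omega$ exists and is continuous. It is bounded near $\vartheta=0$, because $U$ is smooth in $(r^2,p)$ near the origin.

Where $C\ne0$, put $\Omega=\omega/c$ and $y=\partial_\delta\log|\Omega|=\lambda-\log|C|$. Then
\[
\vartheta'=C(\Omega-S),\qquad\partial_\vartheta\log|\Omega|=\frac{C^2+\delta S\Omega}{C(\Omega-S)}.
\]
Differentiating the second equation in $\delta$ gives $y'=S\Omega-y\,\omega'/D$. By \eqref{sys} and \eqref{sys2} the logarithmic derivative of $HD/\omega$ is $\omega'/D$. Therefore
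\[
(yHD/\omega)'=HDS/c=-H(\log|C|)'.
\]
Integrating by parts,
\[
\frac H\omega\big(D\lambda+Sc\log|C|\big)=\int_{-\infty}^tH'\log|C|\,dt<0 .
\]
The left-hand side is continuous across $C=0$, so this holds for all $t$. Thus $\lambda<0$ at $t_1$ and $t_*$, that is, $\omega_1$ and $\omega_*$ increase with $p$.

As $p\to1$ we have $U\to J_0$ and $\omega\to r$. Hence $\omega_1>j_{0,1}>2.404$ and $\omega_*>j_{1,1}>3.83$. As $p\to\infty$ we have $(2-\delta)\omega_*^2=V(t_*)\to\ell^2$. Hence $\omega_*<\ell/\sqrt2<5.1$.

Finally, on $(-\infty,t_1)$ the ratio $R=2S/\omega$ satisfies
\[
R'=2C^{2-\delta}-\big((2-\delta)C^2+\delta\big)R\le2C^{2-\delta}(1-R),
\]
by the inequality of the means. Since $R(-\infty)=1$, we get $R\le1$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{p:low}
$\nu(p)>2$ for every $p>1$.
\end{proposition}

\begin{proof}
Let $\mathcal L=-d^2/dt^2+4-V$ and let $q$ be its quadratic form. We need a function $\psi\in H^1_0(-\infty,t_2)$ with $q(\psi)<0$. Put $w=-U$ and $w_*=w(t_*)=A(t_*)<1$. Note that
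\[
\int_0^{\pi/2}\cos^{\delta-1}\phi\,d\phi\le\int_0^{\pi/2}\Big(\sin\phi\cos^{\delta-1}\phi+\frac{1-\sin\phi}{\cos\phi}\Big)d\phi=\frac1\delta+\log2\le\frac p2+1.2 .
\]
By \eqref{sys}, \eqref{D} and Lemma \ref{l:omega} it follows that
\begin{equation}\label{len}
t_*-t_1\le\frac{p/2+1.2}{2.404},\qquad t_2-t_1\le0.68\Big(\frac p2+1.2\Big).
\end{equation}

\step{1}{The case $p\ge4$.}
Let $\sigma=-w'(t_2)$. Take $\psi=r^2(\sigma+w')$ on $[t_1,t_2]$ and $\psi=r^2(\sigma+w'(t_1))$ for $t\le t_1$. This function is $C^1$, and it is nonnegative because $w$ is concave on $[t_1,t_2]$. For $t<t_1$ we have $\mathcal L\psi=-V\psi<0$. On $(t_1,t_2)$,
\[
\mathcal L\psi=-r^2V(\sigma-6w/p).
\]
Since $H$ increases, $p\sigma\ge p\delta\omega_*w_*\ge1.6\cdot3.83\,w_*>6w_*$. Hence $q(\psi)<0$.

\step{2}{The case $2\le p\le4$.}
Take $\psi=w$ on $[t_1,t_2]$ and $\psi=0$ elsewhere. Then $q(\psi)=4\int w^2-(p-1)\int w'^2$. By Wirtinger's inequality this is negative if $t_2-t_1<\frac\pi2\sqrt{p-1}$. By \eqref{len} the last inequality holds at $p=2$ and at $p=4$, and in between by concavity.

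\step{3}{The case $p=1+\epsilon$ with $0<\epsilon<1$.}
We first bound $w_*$ from below. By \eqref{sys}, $-d\log A=-S\,dc/D$. Moreover $D\ge S(2-c)$ on $(-\infty,t_1)$ by Lemma \ref{l:omega}. Together with \eqref{D} this gives
\[
\log\frac1{w_*}\le\int_0^1\frac{dc}{2-c}+\frac1{2.404}<1.11 .
\]

Now take $\psi=w+2r^{-2}w'$ for $t\le t_*$ and $\psi=w$ on $[t_*,t_2]$. Then $\psi=O(r^2)$ as $r\to0$, $\psi>0$ on $[t_1,t_2)$, and
\[
\mathcal L\psi=4(w-f(w))-\epsilon r^2f(w)\qquad\text{for }t<t_*.
\]
On $(-\infty,t_1)$ we have $-U_r\ge rU^p/2$, hence $U^{-\epsilon}\ge1+\epsilon r^2/4$. This says exactly that $\mathcal L\psi\le0$ there. The corner at $t_*$ contributes $-2w_*^{p+1}$ to $q(\psi^+)$.

By \eqref{len}, $t_2-t_1<\pi/2$, so $\int r^2w^{p+1}=\int w'^2\ge4\int w^2$ on $(t_1,t_2)$. Also $e^{t_1}\ge j_{0,1}$ by Sturm comparison, because $|U|\le1$. Therefore
\[
\int_{t_1}^{t_*}8r^{-2}(w-w^p)w'\,dt\le0.7\,(w_*^2-\delta w_*^{p+1}).
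\]
Integrating $\psi^+\mathcal L\psi$, we obtain
\[
q(\psi^+)\le4\int_{t_1}^{t_*}w^2(1-\epsilon-w^\epsilon)+4(1-\epsilon)\int_{t_*}^{t_2}w^2+0.7w_*^2-(2p+0.7)\delta w_*^{p+1}.
\]
We estimate the first, second and last term.

The maximum of $w^2(1-\epsilon-w^\epsilon)$ over $w>0$ is
\[
\frac{\epsilon(1-\epsilon)}{2+\epsilon}\Big(\frac{1-\epsilon}{1+\epsilon/2}\Big)^{2/\epsilon}\le\frac{e^{-3}}8 .
\]
Since $t_*-t_1<0.92$ and $w_*^2>e^{-2.22}$, the first term is at most $0.22\,w_*^2$.

On $(t_*,t_2)$ we have $w\le w_*|C|^\delta$, and $3\delta-1\ge1$. Hence
\[
\int_{t_*}^{t_2}w^2\le\frac{w_*^2}{\omega_*}\int_0^{\pi/2}\cos^{3\delta-1}\phi\,d\phi\le\frac{w_*^2}{3.83}.
\]

Finally $(2p+0.7)\delta\ge2.7(1+0.16\epsilon)\ge2.7e^{0.11\epsilon}$, so
\[
(2p+0.7)\delta w_*^\epsilon\ge2.7e^{-\epsilon}\ge0.99(2-\epsilon).
\]
Altogether $q(\psi^+)/w_*^2\le0.92+1.05(1-\epsilon)-0.99(2-\epsilon)<0$.
\end{proof}

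\subsection{The upper bound}

\begin{proposition}\label{p:up}
$\nu(p)<6$ for every $p>1$.
\end{proposition}

\begin{proof}
The lowest eigenvalue of $-d^2/dt^2-V$ satisfies $\nu^3\le\frac3{16}\int V^2$; see \cite{K,LT}. So it is enough to show that $\int_{-\infty}^{t_2}V^2dt<1152$. By \eqref{sys2},
\[
V^2\le4e^{-\delta}\omega^4|C|^{4-4\delta}.
\]

On $(-\infty,t_1)$ we have $D\ge\omega/2$, because $Z\ge0$. So $d\omega\le2(dS-dc)$ and $\omega\le2(2-c)$. Since $dZ=-4\omega S\,dc$, it follows that
\[
\omega_1^2=Z(t_1)\le8\int_0^1(2-c)\,dc=12.
\]
Moreover $|C|^{4-4\delta}\le|C|^{2-2\delta}\le C^2+\delta S^2=\omega'/\omega$. Hence
\[
\int_{-\infty}^{t_1}\omega^4|C|^{4-4\delta}dt\le\omega_1^4/4\le36.
\]

On $(t_1,t_2)$ write $\vartheta=\pi\pm\phi$ with $0<\phi<\frac\pi2$. Then $|C|^{4-4\delta}dt=D^{-1}\cos^{3-3\delta}\phi\,|d\phi|$. At $\vartheta=\pi-\phi$ we have $D\ge\omega$, so $\omega^4/D\le5.1^3$. At $\vartheta=\pi+\phi$ we have $D\ge\omega-1$ and
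\[
\frac{d\omega}{d\phi}\le\frac\omega{\omega-1}\,\frac d{d\phi}\big(1+\sin\phi-\cos^\delta\phi\big).
\]
With $M=1+\sin\phi-\cos\phi\in[0,2]$, this gives $\omega\le5.1+1.25M$ and $\omega^4/D\le1.25(5.1+1.25M)^3$. Adding the two contributions and using $M^3\le2M^2$, we get
\[
\int V^2dt\le4e^{-\delta}\Big(36+\int_0^{\pi/2}(299+122M+35M^2)\cos^{3-3\delta}\phi\,d\phi\Big).
\]
The right-hand side is convex in $\delta$, so we evaluate it at the endpoints, using $M^2=2(1+\sin\phi)(1-\cos\phi)$. The three integrals $\int M^j\cos^{3-3\delta}\phi\,d\phi$, $j=0,1,2$, are
\[
\tfrac23,\quad\tfrac{11}{12}-\tfrac{3\pi}{16},\quad\tfrac{43}{30}-\tfrac{3\pi}8\qquad(\delta=0),\qquad\qquad\tfrac\pi2,\quad\tfrac\pi2,\quad\pi-1\qquad(\delta=1).
\]
In both cases the right-hand side is less than $1138$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:modes}]
Combine Propositions \ref{p:low}, \ref{p:up} and \ref{p:GI}-$i)$ with $-1<\beta_2<0$. By the implicit function theorem, bifurcation can occur only where $u_p$ is degenerate.
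\end{proof}

\section{The bifurcation result}\label{s:bif}

Fix $k\in\{3,4,5\}$. Let $\Lambda(p,u)$ be the first Dirichlet eigenvalue of $-\Delta-p|u|^{p-1}$ in $S_k$. Define
\[
\mathcal T=\{(p,u)\in(1,\infty)\times\mathcal K_k:\ u\text{ is a sign-changing solution of \eqref{P}},\ \Lambda(p,u)\ge0\}.
\]
This set is closed, since $\|u^\pm\|_\infty^{p-1}\ge j_{0,1}^2$ for sign-changing solutions.

A non-radial solution in $\mathcal K_k$ changes sign \cite{GNN}. It has $\Lambda=0$, with eigenfunction $-u_\theta$. So it belongs to $\mathcal T$.

If $\nu(p)>k$, then $\mathcal T$ contains no radial solution with exponent $p$. Indeed, on its first two nodal regions such a solution is a rescaling of $\pm u_p$, and the rescaled function $\phi_1\sin k\theta$ shows that $\Lambda<0$. In particular this applies for $p>p^k$.

\begin{lemma}\label{l:apriori}
For every $P>1$, $\|u\|_\infty^{p-1}$ is bounded on $\mathcal T\cap\{p\le P\}$.
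\end{lemma}

\begin{proof}
Let $(p_n,u_n)\in\mathcal T$ violate the bound, with $p_n\to p$. By symmetry $u_n$ is stable in each of the $2k$ sectors cut out by the rays $\theta\in\frac\pi k\mathbb Z$. To rescale at $x_n$ will mean to consider
\[
v_n(y)=u_n\big(x_n+|u_n(x_n)|^{(1-p_n)/2}y\big)/u_n(x_n).
\]

\step{1}{The case $p=1$.}
Rescale at a maximum point of $|u_n|$. The limit is a nontrivial solution of $-\Delta v=v$ in a plane or in a half-plane, and $p_n|v_n|^{p_n-1}\to1$ almost everywhere. The limit domain contains arbitrarily large discs that avoid the limits of the rays. On such a disc $-\Delta-1$ has a negative eigenvalue, which contradicts stability.

\step{2}{If $p>1$, then $|x|^2|u_n|^{p_n-1}$ is bounded.}
Otherwise rescale at a maximum point of this function. The origin goes to infinity. The limit $v$ solves $-\Delta v=f(v)$, with $|v|\le1=v(0)$, in a domain $\Sigma$ that is either $\R^2$ or a half-plane with Dirichlet conditions.

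A bounded stable solution in $\Sigma$ vanishes. Indeed, testing with $v\eta$ gives
\[
(p-1)\int|v|^{p+1}\eta^2\le\int v^2|\nabla\eta|^2,
\]
and the right-hand side tends to $0$ along logarithmic cut-offs.

So exactly one of the rays survives in the limit, as a line $\{y_2=d\}$, which is orthogonal to $\partial\Sigma$ if $\Sigma\neq\R^2$. The function $v$ is even with respect to this line, and it is stable and monotone in $y_2$ on each side. Its limit as $y_2\to\infty$ is stable in $\Sigma$, hence zero. Therefore $v>0$.

In $\R^2$ this is impossible, since positive superharmonic functions are constant. In a half-plane, a bounded positive solution is strictly monotone in the normal direction \cite{D92b}. It is then stable, which is again impossible.

\step{3}{Conclusion.}
By Step 2, $u_n$ is bounded near $\partial B$, and so is $\nabla u_n$. By \eqref{poho}, $u_n$ is bounded in $H^1_0(B)$. It is then bounded in $L^\infty(B)$, a contradiction.
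\end{proof}

The sector $\{r<1,\ |\theta|<\frac\pi{2k}\}$ is convex, so it has a unique positive least energy solution for each $p$; see \cite{L} and \cite[Theorem 4.5]{BF}. By Steiner symmetrization in $\theta$, this solution is even in $\theta$ and non-increasing in $|\theta|$. Odd reflections extend it to a solution $\zeta_p\in\mathcal K_k$ of \eqref{P}. By uniqueness and Lemma \ref{l:apriori}, $p\mapsto(p,\zeta_p)$ is a continuous curve in $\mathcal T$.

\begin{lemma}\label{l:near1}
If $(p,u)\in\mathcal T$ and $p$ is close to $1$, then $u=\pm u_p$, or $u=\zeta_p$, or $k=5$ and $u$ is radial with three nodal regions.
\end{lemma}

\begin{proof}
Let $(p_n,u_n)\in\mathcal T$ with $p_n\to1$. By Lemma \ref{l:apriori}, along a subsequence $\|u_n\|_\infty^{p_n-1}\to\lambda$, and $u_n/\|u_n\|_\infty$ converges in $C^1(\overline B)$ to a Dirichlet eigenfunction with eigenvalue $\lambda$. Also $p_n|u_n|^{p_n-1}\to\lambda$ boundedly almost everywhere. Hence $\lambda\le j_{k,1}^2$, with equality if the $u_n$ are non-radial. Recall that
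\[
j_{0,2}<j_{3,1}<j_{4,1}<j_{0,3}<j_{5,1}<j_{0,4}.
\]
This settles the radial case. It also shows that the eigenspace of $j_{k,1}^2$ in $H^1_{0,k}(B)$ is spanned by $J_k(j_{k,1}r)\cos k\theta$.

In the non-radial case let $u_n^*(r,\theta)=u_n(r,\theta+\frac\pi k)$ and $z_n=u_n+u_n^*$. Then
\[
-\Delta z_n=c_nz_n,\qquad c_n=p_n\int_0^1|\tau u_n-(1-\tau)u_n^*|^{p_n-1}d\tau,
\]
and $c_n\to\lambda$ boundedly almost everywhere. If $z_n\ne0$, then $z_n/\|z_n\|_\infty$ tends to an eigenfunction for $j_{k,1}^2$ in $H^1_{0,2k}(B)$, and there is none. So $z_n=0$ for large $n$, and $u_n$ is a positive solution in the sector $|\theta|<\frac\pi{2k}$.

Two distinct positive solutions cannot be ordered. So if $u_n\ne\zeta_{p_n}$, their difference changes sign and solves a linear equation with potential at most $\lambda+o(1)$. This is impossible, because $\lambda$ is the first eigenvalue of that sector.
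\end{proof}

The map $T(p,u)=(-\Delta)^{-1}f(u)$ is compact and sends $\mathcal K_k$ into itself. We use the fixed point index relative to $\mathcal K_k$ \cite{Am}. For $p$ close to $1$, $u_p$ has index $1$ \cite[Lemmas 9.2 and 9.3]{GI}. So does $-u_p$, since the map $u\mapsto-u(r,\theta+\frac\pi k)$ preserves $\mathcal K_k$ and commutes with $T$.

\begin{lemma}\label{l:zero}
A radial solution $u$ with $\Lambda(p,u)<0$ is an isolated fixed point of $T(p,\cdot)$ in $\mathcal K_k$, of index $0$.
\end{lemma}

\begin{proof}
Let $\eta=(-\Delta)^{-1}(r^k\cos k\theta)\in\mathcal K_k$, and suppose that $v=T(p,v)+\tau\eta$ with $v\in\mathcal K_k$ and $\tau\ge0$. If $v$ is non-radial, which is automatic when $\tau>0$, then $-v_\theta$ is a nontrivial nonnegative supersolution of $-\Delta-p|v|^{p-1}$ in $S_k$. So $\Lambda(p,v)\ge0$, which cannot happen near $u$. Radial solutions form a discrete set. Thus $(v,\tau)=(u,0)$ is the only solution with $v$ near $u$, and the homotopy in $\tau$ gives index $0$.
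\end{proof}

\begin{proof}[Proof of Theorem \ref{t:branch}]
Part $i)$ is contained in Lemma \ref{l:apriori}. Fix $p_0$ close to $1$, and let $\mathcal C_k$ be the component of $(p_0,u_{p_0})$ in $\mathcal T_0=\mathcal T\cap\{p\ge p_0\}$. Its points with $p>p^k$ are non-radial.

Suppose that $p$ is bounded on $\mathcal C_k$ and, if $k=5$, that $\mathcal C_k$ contains no radial solution with three nodal regions. Then $\mathcal C_k$ is compact, and it does not meet the curve $\zeta_p$. By Lemma \ref{l:near1}, its slice at $p_0$ is contained in $\{\pm u_{p_0}\}$. The space $\mathcal T_0$ is locally compact and its slice at $p_0$ is finite. So there is a compact, relatively open set $\mathcal C'\subset\mathcal T_0$ that contains $\mathcal C_k$ and has the same slice at $p_0$.

A solution close to $\mathcal C'$ either lies in $\mathcal C'$ or is radial with $\Lambda<0$. Hence each slice $\mathcal C'_p$ is isolated among the fixed points of $T(p,\cdot)$. Let $d(p)$ be its index. By homotopy invariance, additivity and Lemma \ref{l:zero}, $d$ is locally constant. But $d(p_0)\in\{1,2\}$, while $d(p)=0$ for large $p$. This contradiction proves $ii)$ and $iii)$.
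\end{proof}

\section{The case $p$ large}\label{s:large}

Throughout this section $p\to\infty$ along a sequence, $u=u_p^k$, and we pass to subsequences freely. Either $k\in\{2,3,4,5\}$ is fixed, or $k\ge6$ is allowed to depend on $p$. Put $K=\min\{k,6\}$ and let $a,b,N$ be the constants in \eqref{const}, which depend only on $K$. The orbit of any $x\ne0$ under the rotations by $2\pi/k$ contains $K$ points at mutual distance at least $|x|/2$.

\subsection{A limit problem}
We agree that $0/0=0$ and that $x/0=+\infty$ for $x>0$. For $s\ge0$ and $\gamma\in\R$ let
\[
h(\gamma)=\min_{\alpha\ge1}\frac{2(\alpha-\gamma)_+^2}{\log\alpha},\qquad
\Phi(s,\gamma)=e^{4s}\Big(\frac{\gamma^2}s+h(-\gamma)+Kh(\gamma)\Big).
\]
For $\gamma\ge1$ we have $h=0$. For $\gamma\le1$ the minimum is attained only at the root $\alpha(\gamma)\ge1$ of $\alpha(1-2\log\alpha)=\gamma$. This root decreases in $\gamma$, with $\alpha(1)=1$, $\alpha(0)=\sqrt e$ and $\alpha(-1)=\rho_*$. Moreover $h=4\alpha(\alpha-\gamma)$ and $h'=-8\alpha$ for $\gamma<1$.

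\begin{lemma}\label{l:lim}
The function $\Phi$ has a unique minimum point $(\bar s,\bar\gamma)$, and
\[
\min\Phi=4(a^2+Nb^2),\qquad a=e^{2\bar s}\alpha(-\bar\gamma),\qquad b=e^{2\bar s}\alpha(\bar\gamma).
\]
Moreover $\bar s=\bar\gamma=0$ for $K=2,3$, $0<\bar\gamma<1$ for $K=4,5$, and $\bar\gamma=1$ for $K=6$.
\end{lemma}

\begin{proof}
Let $g(\gamma)=h(-\gamma)+Kh(\gamma)$. We have $g(\gamma)>g(-\gamma)$ for $\gamma<0$, and $g(\gamma)>g(1)$ for $\gamma>1$. So we may assume that $0\le\gamma\le1$.

For fixed $\gamma$, the only minimum point in $s$ is $s=\gamma/\sigma$, where $\sigma=2\gamma+2\sqrt{\gamma^2+g}$. The minimum value is $\Psi(\gamma)=e^{4s}\sigma^2/4$. Put $\alpha_+=\alpha(-\gamma)$, $\alpha_-=\alpha(\gamma)$ and $Y=2K\alpha_--2\alpha_+-\gamma$. A direct computation gives
\[
\Psi'=4e^{4s}\big(\sqrt{\gamma^2+g}-Y\big),\qquad\gamma^2+g=Y^2+4K\alpha_-\big(2\alpha_+-(K-1)\alpha_-\big).
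\]
Also $Y>0$ whenever the last bracket is not positive. Hence $\Psi'$ has the sign of $\alpha_+/\alpha_--(K-1)/2$.

The ratio $\alpha_+/\alpha_-$ increases from $1$ to $\rho_*\in(2,\frac52)$. This gives the uniqueness and the position of $\bar\gamma$, and shows that $\alpha_+/\alpha_-=\rho:=\rho_k$ at $\bar\gamma$.

For $K=2$ the minimum is $g(0)=12e$, as claimed. For $K\ge3$ we have $2\alpha_+=(N-1)\alpha_-$ at $\bar\gamma$, and then $\sigma=2(N+1)\alpha_-$. The equations for $\alpha_\pm$ give
\[
\frac{\bar\gamma}{\alpha_-}=1-2\log\alpha_-=\frac{2\rho\log\rho}{1+\rho}.
\]
It follows that $e^{2\bar s}\alpha_-=b$ and that $\min\Phi=(N+1)^2b^2=4(a^2+Nb^2)$.
\end{proof}

\begin{lemma}\label{l:upper}
$\limsup\frac p{2\pi}\|\nabla u\|_2^2\le\min\Phi$.
\end{lemma}

\begin{proof}
For $K\le5$ take any $s>0$ and $\gamma\in(0,1)$. For $K=6$ take $(s,\gamma)=(\bar s,1)$. Put
\[
R=e^{-ps},\qquad c=\gamma e^{2s},\qquad a'=e^{2s}\alpha(-\gamma),\qquad b'=e^{2s}\alpha(\gamma).
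\]
Let $v$ be the radial function equal to $a'$ for $|x|\le a'^{-p/2}$, to $-c$ for $R/2\le|x|\le2R$ and to $0$ for $|x|=1$, and harmonic in between.

If $K\le5$, modify $v$ in the $k$ discs of radius $R/4$ centered at $Re^{2\pi ij/k}$. Set it equal to $-b'$ on the concentric discs of radius $b'^{-p/2}$, and make it harmonic in the remaining annuli.

Then $v\in H^1_{0,k}(B)$, $\|v^\pm\|_{p+1}\ge1$, and $\frac p{2\pi}\|\nabla v\|_2^2\to\Phi(s,\gamma)$. By \eqref{nehari}, $\|\nabla u\|_2\le\|\nabla v\|_2$ for large $p$. The infimum of $\Phi$ over the admitted pairs is $\min\Phi$.
\end{proof}

\subsection{Height and position of the peaks}
In particular $\|\nabla u\|_2\to0$. We use two elementary inequalities for $\phi\in H^1(\R^2)$. The first is
\begin{equation}\label{cap}
\int_{B_R(x)\setminus B_\ep(x)}|\nabla\phi|^2\ge\frac{2\pi}{\log(R/\ep)}\Big(\fint_{\partial B_\ep(x)}\phi-\fint_{\partial B_R(x)}\phi\Big)^2 .
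\end{equation}
The second is the scale invariant Poincar\'e and trace inequality
\begin{equation}\label{trace}
\fint_{\partial B_R(x)}\Big|\phi-\fint_{\partial B_R(x')}\phi\Big|\le C\|\nabla\phi\|_2\qquad\text{if }|x-x'|\le4R .
\end{equation}

\begin{definition}
A sequence $(x_p,\ep_p)$, with $x_p\in B$ and $\ep_p>0$, is a \emph{peak of value $\beta$}, where $|\beta|\ge1$, if
\[
\ep_p^{-2/p}\to|\beta|\qquad\text{and}\qquad\fint_{\partial B_{\ep_p}(x_p)}u\to\beta.
\]
Its \emph{depth} is $s=-\lim\frac1p\log\max\{|x_p|,\ep_p\}\in[0,\frac12\log|\beta|]$.
\end{definition}

\begin{lemma}\label{l:max}
The numbers $M_\pm=\|u^\pm\|_\infty$ satisfy $1\le M_\pm\le C$. If $u^\pm(x_p)=M_\pm+o(1)$ and $\ep_p^{-2}=pM_\pm^{p-1}$, then $(x_p,\ep_p)$ is a peak of value $\pm\lim M_\pm$.
\end{lemma}

\begin{proof}
Testing \eqref{P} with $u^\pm$ gives $M_\pm^{p-1}\ge j_{0,1}^2$. Since $-\Delta u^\pm\le M_\pm^p$ in $\R^2$, the mean of $u^\pm$ on $\partial B_{\ep_p}(x_p)$ is at least $u^\pm(x_p)-M_\pm/(4p)$. Then \eqref{cap} with $R=2$ and Lemma \ref{l:upper} give $M_\pm^2\le C(1+\log M_\pm)$. Finally, \eqref{trace} with $x=x'$ allows us to replace the mean of $u^\pm$ with that of $\pm u$.
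\end{proof}

\begin{proposition}\label{p:peaks}
We have
\begin{equation}\label{energy}
p\int_B|\nabla u|^2=p\int_B|u|^{p+1}\to8\pi(a^2+Nb^2).
\end{equation}
Up to the sign of $u$, every positive peak has value $a$ and depth $\frac12\log a$, and every negative peak has value $-b$ and depth $\bar s$.
\end{proposition}

\begin{proof}
Let $\bar u$ be the circular mean of $u$ about the origin, and put $\tilde u=u-\bar u$ and $v_p(s)=\bar u(e^{-ps})$. Then
\begin{equation}\label{split}
\frac p{2\pi}\|\nabla u\|_2^2=\int_0^\infty(v_p')^2ds+\frac p{2\pi}\|\nabla\tilde u^+\|_2^2+\frac p{2\pi}\|\nabla\tilde u^-\|_2^2 .
\end{equation}
So $v_p\to v$ locally uniformly on $\R$, with $v(0)=0$, and $v_p'\rightharpoonup v'$ in $L^2$.

\step{1}{A peak of value $\pm\beta$, $\beta\ge1$, and depth $s$ satisfies}
\begin{equation}\label{branch}
\liminf\frac p{2\pi}\|\nabla\tilde u^\pm\|_2^2\ge K\,\frac{(\beta\mp v(s))_+^2}{\frac12\log\beta-s}.
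\end{equation}
Let $R_p=\max\{|x_p|/4,\ep_p\}$. Apply \eqref{trace} with $x'=0$ to $u$ and to $\bar u$. On $\partial B_{R_p}(x_p)$, the mean of $u$ tends to $v(s)$ and the mean of $|\tilde u|$ tends to $0$.

If $s=\frac12\log\beta$, then $\log(R_p/\ep_p)=o(p)$. So \eqref{cap} gives $v(s)=\pm\beta$, and the right-hand side of \eqref{branch} is $0$.

Otherwise $R_p=|x_p|/4\gg\ep_p$, and $\bar u\to v(s)$ uniformly on $\partial B_{\ep_p}(x_p)$. The mean of $\tilde u^\pm$ on this circle is then at least $(\beta\mp v(s))_+-o(1)$. Applying \eqref{cap} to $\tilde u^\pm$ in $K$ disjoint rotated copies of $B_{R_p}(x_p)$, we get \eqref{branch}.

\step{2}{Two peaks of opposite signs.}
Let their depths be $s\le s'$. Changing the sign of $u$ if necessary, we may assume that their values are $-\beta$ and $\beta'$ respectively, with $\beta,\beta'\ge1$. Put $c=-v(s)=\gamma e^{2s}$ and $c'=v(s')$. By \eqref{split} and \eqref{branch},
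\[
\liminf\frac p{2\pi}\|\nabla u\|_2^2\ge\frac{c^2}s+\frac{(c+c')^2}{s'-s}+K\frac{(\beta'-c')_+^2}{\frac12\log\beta'-s'}+K\frac{(\beta-c)_+^2}{\frac12\log\beta-s}.
\]
Replace the first factor $K$ by $1$ and use the Cauchy--Schwarz inequality. The two middle terms add up to at least
\[
\frac{(\beta'+c)_+^2}{\frac12\log\beta'-s}\ge e^{4s}h(-\gamma).
\]
The last term is at least $Ke^{4s}h(\gamma)$. So the whole sum is at least $\Phi(s,\gamma)$.

By Lemma \ref{l:upper}, equality holds throughout. Lemma \ref{l:lim} and the uniqueness of $\alpha(\pm\bar\gamma)$ give $s=\bar s$, $\beta=b$ and $\beta'=a$. Since $K>1$, the third term vanishes, so $c'\ge\beta'$. Equality then forces $s'=\frac12\log a$, which is larger than $\bar s$.

\step{3}{Conclusion.}
Apply Step 2 to the maximum and minimum points of $u$. This gives \eqref{energy} and fixes the sign of $u$. Any other peak can be paired with the one of these two that has the opposite sign.
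\end{proof}

From now on the sign of $u$ is the one given by Proposition \ref{p:peaks}. In particular $\max u\to a$ and $\min u\to-b$.

\subsection{Blow-up}

\begin{lemma}\label{l:bubble}
Let $x_p\in B$ be such that $\ep_p:=(p|u(x_p)|^{p-1})^{-1/2}\to0$. Suppose that, for every $R$, $|u|^{p-1}\le2|u(x_p)|^{p-1}$ in $B_{R\ep_p}(x_p)$ for large $p$. Then $(x_p,\ep_p)$ is a peak of value $\beta=\lim u(x_p)$, and $u/\beta\to1$ uniformly in $B_{R\ep_p}(x_p)$. Moreover
\[
\lim_{R\to\infty}\lim_{p\to\infty}\ p\int_{B_{R\ep_p}(x_p)}|u|^{p+1}=8\pi\beta^2 .
\]
We then say that there is a \emph{bubble} of value $\beta$ at $x_p$.
\end{lemma}

\begin{proof}
Since $\ep_p\le1$, we have $|\beta|\ge1$. The function $\hat u(y)=u(x_p+\ep_py)/u(x_p)$ satisfies $|\hat u|\le1+o(1)$, $\hat u(0)=1$ and $\Delta\hat u=O(1/p)$. Its limit is harmonic with an interior maximum, so it is identically $1$. In particular the rescaled boundary goes to infinity.

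The function $z_p=p(\hat u-1)$ is locally bounded from above, vanishes at $0$, and solves $-\Delta z_p=(1+z_p/p)^p$. By Harnack's inequality it converges locally to a solution of $-\Delta z=e^z$ in $\R^2$. The integral of $e^z$ is finite by \eqref{energy}, so it is $8\pi$.
\end{proof}

Let $W=p|x|^2|u|^{p-1}$, and let $x_p^+$ and $x_p^-$ be a maximum point and a minimum point of $u$.

\begin{proposition}\label{p:struct}
There is a bubble of value $a$ at $x_p^+$, and $x_p^+\to0$. Moreover:
\begin{itemize}
\item[$i)$] if $K=6$, then $W$ is uniformly bounded;
\item[$ii)$] if $K\le5$, then $u(0)>0$ and \eqref{meas} holds for some orbit $\xi_1,\dots,\xi_k\in\overline B$; also $p|u|^p\to0$ in $L^1$ away from $0,\xi_1,\dots,\xi_k$.
\end{itemize}
\end{proposition}

\begin{proof}
The point $x_p^+$ tends to $0$ because its depth is positive.

Let first $K\ge4$. Then $a>b$, so Lemma \ref{l:bubble} applies at $x_p^+$. Suppose that $W$ is unbounded. At a maximum point $x_p$ of $W$ we have $|x_p|/\ep_p=W(x_p)^{1/2}\to\infty$, so Lemma \ref{l:bubble} applies there too. By symmetry we get $K$ disjoint bubbles, of value $a$ or $-b$. The value $a$ is excluded by \eqref{energy}, because $(K-1)\rho_k^2>N$. So the value is $-b$.

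If $K=6$, this contradicts \eqref{energy} as well, since $a^2+6b^2>a^2+\kappa b^2$. This proves $i)$. If $K=4,5$, then $\bar s<\frac12\log b$, so $W(x_p^-)\to\infty$. Hence $W$ is unbounded, and we have $k$ bubbles of value $-b$.

Let now $K=2,3$, so that $a=b$ and $\bar s=0$. Suppose that $u^-\ge\max u$ at some point of $B_{R\ep_p}(x_p^+)$. By Lemma \ref{l:max} this point gives a negative peak of depth $\frac12\log a$, against Proposition \ref{p:peaks}. So Lemma \ref{l:bubble} applies at $x_p^+$. It applies at $x_p^-$ for the same reason, since a positive peak cannot have depth $0$. As $x_p^-$ has depth $0$, we again find $k$ disjoint bubbles of value $-b$.

Thus, for $K\le5$, these $k+1$ bubbles carry the whole energy \eqref{energy}. If $|x_p^+|/\ep_p$ were unbounded, symmetry would produce further positive bubbles. So the origin lies in the positive bubble, and $u(0)>0$. Finally $p|u|^p\le2p|u|^{p+1}+p2^{-p}$, so the mass of $p|u|^p$ outside the bubbles is negligible. This proves $ii)$.
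\end{proof}

\section{The proofs of Theorems \ref{t:main} and \ref{t:asy}}\label{s:proof}

We keep the notation of Section \ref{s:large}. It is enough to prove the statements for large $p$ along a subsequence of an arbitrary sequence. Since $k\ge6$ may depend on $p$, the resulting $p^\star$ is independent of $k$.

\subsection{The radial part}
Let $K=6$. We work on the cylinder with coordinates $(t,\theta)$, $t=\log|x|$. There
\[
-\Delta u=Wu/p,\qquad-\Delta u_\theta=Wu_\theta,\qquad\int Wu^2\,dt\,d\theta=p\int_B|u|^{p+1}dx.
\]

\begin{lemma}\label{l:ring}
Let $t_p\le0$. Along a subsequence, $W(t_p+t,\theta)$ converges locally uniformly either to $0$ or to $2\mu^2\sech^2(\mu(t-t_0))$, with $0<\mu\le\kappa$. The second case requires $t_p\to-\infty$.
\end{lemma}

\begin{proof}
Since $W$ is bounded and $\|\nabla u\|_2\to0$, the translates of $u$ converge locally uniformly, up to the boundary, to a constant $\beta$. If $t_p$ is bounded, then $\beta=0$ and $W\to0$ locally uniformly.

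Suppose that the translates of $W$ do not tend to $0$. Then $W(y_p)\ge\eta>0$ at points $y_p$ that stay bounded after the translation. Hence $t_p\to-\infty$ and $|\beta|\ge1$. In the disc, $(y_p,|y_p|/4)$ is a peak of value $\beta$. So $\beta\in\{a,-b\}$ by Proposition \ref{p:peaks}.

The function $p(u/u(y_p)-1)$ vanishes at $y_p$, is locally bounded from above, and has bounded Laplacian. By Harnack's inequality it converges locally. Consequently $W\to e^z$, where $-\Delta z=e^z$ on $\R\times S^1$. Write $\int e^z=8\pi\mu$.

If $\beta=-b$, then \eqref{energy} and the positive bubble give $a^2+\mu b^2\le a^2+\kappa b^2$. If $\beta=a$, then \eqref{energy} gives $\mu\le1+\kappa/\rho_*^2<3$. In both cases $\mu\le\kappa<6$.

By the symmetry of $u$, the function $e^{-z/2}$ has no Fourier modes of order $1,\dots,5$ in $\theta$. In Proposition \ref{p:Liou}, $\xi\ne0$ would produce a mode of order $\mu$. So $\xi=0$, which is the claim.
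\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}-$iii)$ and $iv)$]
Suppose that $u_\theta\not\equiv0$ along a sequence $p\to\infty$ with $k\ge6$. Since $u_\theta\to0$ as $t\to-\infty$, the function $|u_\theta|$ attains its maximum at some point $(t_p,\theta_p)$. The functions $u_\theta(t_p+\cdot,\cdot)/\|u_\theta\|_\infty$ converge to a bounded solution $\varphi\not\equiv0$ of $-\Delta\varphi=W_\infty\varphi$, where $W_\infty$ is given by Lemma \ref{l:ring}. The limit domain is a cylinder, or a half-cylinder with Dirichlet conditions.

The Fourier coefficients $\varphi_n$ vanish for $|n|\le5$. For $|n|\ge6$ they are bounded solutions of
\[
-\varphi_n''+(n^2-W_\infty)\varphi_n=0,
\]
so they decay exponentially. The lowest eigenvalue of $-d^2/dt^2-2\mu^2\sech^2(\mu t)$ is $-\mu^2>-36$. Hence all the $\varphi_n$ vanish, a contradiction. This proves $iii)$.

For $iv)$, let $1<p\le p^\star$ and $u=u_p^k$. Inserting a fixed radial function in \eqref{nehari}, we get $\|u\|_{p+1}^{p-1}\le C$, uniformly in $p$ and $k$. Let $m=2p^\star+2$. By the H\"older and Sobolev inequalities in $S_k$,
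\[
\|\nabla u_\theta\|_2^2\le p\|u\|_{p+1}^{p-1}\|u_\theta\|_{p+1}^2\le C|S_k|^{2/m}\|u_\theta\|_m^2\le Ck^{-2/m}\|\nabla u_\theta\|_2^2 .
\]
So $u_\theta\equiv0$ for $k$ large. Together with $iii)$ this proves $iv)$.
\end{proof}

\subsection{The non-radial part}

\begin{proof}[Proof of Theorem \ref{t:asy} and of Theorem \ref{t:main}-$i)$, $ii)$]
By Theorem \ref{t:modes} and Proposition \ref{p:GI}, $u_p$ has Morse index at least $3$ in $H^1_{0,2}(B)$ for every $p>1$. So $u_p^2$ is never radial. For $k\le5$ and $p$ large, $u_p^k$ is non-radial by \cite{GI}, or by Proposition \ref{p:struct}. In view of Propositions \ref{p:peaks} and \ref{p:struct}, it remains to locate the points $\xi_j$ and to study the nodal line. Let $k\le5$ and $\varrho=|\xi_j|$.

\step{1}{We have $\varrho=0$ for $k\ge3$, and $\varrho^4\le\frac15$ for $k=2$.}
Let $g_p=p\,u_r(1,\cdot)$. Green's formula with the harmonic functions $(x_1+ix_2)^n$, together with \eqref{meas}, gives
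\[
\fint g_p\to4(kb-a),\qquad\Big|\fint g_pe^{ink\theta}\Big|\to4kb\,\varrho^{nk}\quad(n\ge1).
\]
By \eqref{poho} and \eqref{energy}, $\fint g_p^2\to16(a^2+kb^2)$. Bessel's inequality yields
\begin{equation}\label{bessel}
2k^2b^2\sum_{n\ge1}\varrho^{2nk}\le a^2+kb^2-(kb-a)^2=kb\big(2a-(k-1)b\big).
\end{equation}
For $k=3,4,5$ the right-hand side is zero, so $\varrho=0$. For $k=2$ we have $a=b$, and we get $\varrho^4/(1-\varrho^4)\le\frac14$.

\step{2}{Convergence near $\partial B$.}
Choose a collar $O$ of $\partial B$ that stays away from $0$ and the $\xi_j$. Write $pu=\phi_1+\phi_2$, where $\phi_1=(-\Delta)^{-1}(pf(u)\mathbf 1_O)$. Then $\phi_2$ is bounded in smaller collars. By \cite[Theorem 1]{BM},
\[
\int_B\exp\big(2\pi|\phi_1|/\|pf(u)\|_{L^1(O)}\big)\le C,
\]
and $\|pf(u)\|_{L^1(O)}\to0$. Since $p|u|^p\le e^{p|u|}$, it follows that $pf(u)$ is bounded in $L^4$ near $\partial B$. If $G$ is the Green function of $B$, we conclude that
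\begin{equation}\label{C1}
pu\to8\pi\Big(aG(\cdot,0)-b\sum_{j}G(\cdot,\xi_j)\Big)\qquad\text{in $C^1$ near }\partial B .
\end{equation}
In particular $g_p$ converges uniformly, so \eqref{bessel} is an equality. For $k=2$ this gives $\varrho^4=\frac15$, which completes the proof of Theorem \ref{t:asy}.

\step{3}{The nodal line for $k=2$.}
Up to a rotation,
\[
\lim g_p=4\sqrt e\,\Big(\frac{2(1-\varrho^4)}{|1-\varrho^2e^{2i\theta}|^2}-1\Big).
\]
The maximum of this function is positive. Its minimum is negative, because $\varrho^2=5^{-1/2}>\frac13$. So, for large $p$, $u$ changes sign on every circle close to $\partial B$. Its nodal line therefore touches $\partial B$.

\step{4}{The nodal line for $k=3,4,5$.}
The limit in \eqref{C1} is $4(kb-a)\log|x|$, and $kb>a$. So $u<0$ in a collar of $\partial B$, while $u(0)>0$. The nodal region containing the collar and the one containing the origin are both invariant. By the remark after \eqref{nehari}, they are the only nodal regions.

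The nodal set is a compact subset of $B$. By \cite{HW} it is a finite graph made of regular curves, whose singular points have even degree at least $4$. By Euler's formula, the number of nodal regions is
\[
1+\#\{\text{components of the nodal set}\}+\sum_{\text{singular points}}\big(\tfrac12\deg-1\big).
\]
Since this number is $2$, the nodal set is one simple closed curve. Hence $u$ is quasi-radial.
\end{proof}

\end{document}
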